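\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bJ}{{\bf J}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cL}{{\cal L}}

\begin{document}

\title{THE RESIDUAL ENTROPY OF A RELATIVISTIC PLASMA: LEADING CORRECTION TO
THE SELF-CONSISTENT QUASIPARTICLE DESCRIPTION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\Phi$-derivable formalism divides the entropy of a QED plasma into
contributions from dressed electrons and photons and a residual term $S'$,
which vanishes when $\Phi$ is truncated at two loops. We compute $S'$ in the
untruncated theory at weak coupling. Unscreened magnetic photons make it
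larger than the order $g^4$ of the first omitted diagram by two powers of
$\ln(1/g)$. We obtain both the double and the single logarithm for any
nonzero ratio of the electron mass $m$ to the temperature $T$. As $m/T\to0$,
the logarithmic terms reduce to $\frac13\alpha^2T^3\ell^2$ per unit volume,
where $\ell e^{\ell}=\sqrt2\,\pi/g$.
\end{abstract}

\section{INTRODUCTION}

Hot relativistic matter, whether the electron-positron plasma of the early
universe or the quark-gluon plasma made in nuclear collisions, is commonly
described as a gas of quasiparticles. Such a description absorbs much of the
interaction into the spectra of the excitations. To use it systematically,
one has to know what it leaves out. We consider this question for the entropy
of a QED plasma.

The natural framework is the skeleton expansion of the thermodynamical
potential~\cite{LW}. Extending Riedel's result for Fermi
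liquids~\cite{Riedel}, Vanderheyden and Baym~\cite{VB} wrote the entropy as
$S=S_f+S_b+S'$, where $S_f$ and $S_b$ are one-loop integrals over the dressed
electron and photon propagators. They showed that $S'$ vanishes for the
two-loop diagram of the functional $\Phi$. Blaizot, Iancu and
Rebhan~\cite{BIR} carried this result over to QCD and showed that $S_f+S_b$
reproduces perturbation theory through order $g^3$. The same approximation
underlies Peshier's study of the effect of quasiparticle
widths~\cite{Peshier} and the recent generalized Beth-Uhlenbeck
formula~\cite{BRB}. Beyond two loops, Carneiro and Pethick~\cite{CP} traced
$S'$ in a Fermi liquid to terms with at least two vanishing energy
denominators, and Ivanov, Knoll and Voskresensky~\cite{IKV} related it to
memory effects in transport. To our knowledge, $S'$ has not been evaluated
in a gauge plasma.

The first omitted diagram is of order $g^4$. This does not settle the size of
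$S'$, because $S'$ involves self-energies near the mass shell, where they are
sensitive to unscreened magnetic fields. These fields give the electron a
width of order $g^2T\ln(1/g)$~\cite{LS,BI} and produce power-like infrared
divergences in its two-loop self-energy~\cite{BI,MS}. The need to treat them
in the quasiparticle thermodynamics was pointed out in Ref.~\cite{VB}.

In this paper we show that, with exact propagators and per unit volume,
\begin{equation}
S'=\alpha^2T^3\left[C_2\,\ell^2+C_1\,\ell+O(1)\right],\qquad
\ell\,e^{\ell}=\frac{\sqrt2\,\pi}{g},
\label{main}
\end{equation}
as $g\to0$ at fixed $m/T>0$. Here $\alpha=g^2/4\pi$, and
$\ell\sim\ln(1/g)$. We determine $C_2$ and $C_1$ as explicit integrals, and
find $C_2\to1/3$ and $C_1\to0$ for $T\gg m$. The coefficient $C_2$ is
obtained in two independent ways. The two identities derived in Sec.~2 are
exact. Equation~(\ref{main}) rests, in addition, on the usual separation of
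scales and order-by-order power counting of thermal field theory; we do not
claim a mathematically rigorous bound on its remainder.

\section{FROM THE SKELETON EXPANSION TO THE RESIDUAL ENTROPY}

We work in Coulomb gauge, with one Dirac field at zero chemical potential,
and write $\int_p=\int d^3p/(2\pi)^3$. The electron propagator is
\begin{equation}
G^{-1}=\omega-h_{\bp}-\Sigma,\qquad h_{\bp}=\bJ\cdot\bp+m\gamma^0,\qquad
J_i=\gamma^0\gamma^i .
\end{equation}
A free electron has energy $\ep_p$, velocity $v=p/\ep_p$, and projector
$\Lambda_{\bp}=(\ep_p+h_{\bp})/2\ep_p$. For a matrix, $\Ree$ and $i\Imm$
denote half the sum and half the difference of its retarded and advanced
values.

The decomposition of Ref.~\cite{VB} reads
\begin{align}
S_f&=-\int_p\int\frac{d\omega}{\pi}\frac{\partial f}{\partial T}
 \tr\left[\Imm\Sigma\,\Ree G+\Imm\ln(-G^{-1})\right],\nonumber\\
S_b&=-\sum_l\int_q\int_0^\infty\frac{dq^0}{\pi}\frac{\partial n}{\partial T}
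 \left[\Imm\Pi_l\,\Ree D_l+\Imm\ln(-D_l^{-1})\right],
\end{align}
and $S'=S'_\Phi+S'_f+S'_b$, with
\begin{align}
S'_\Phi&=-\frac{\partial(T\Phi)}{\partial T},\qquad
S'_f=-\int_p\int\frac{d\omega}{\pi}\frac{\partial f}{\partial T}
 \tr\left[\Imm G\,\Ree\Sigma\right],\nonumber\\
S'_b&=-\sum_l\int_q\int_0^\infty\frac{dq^0}{\pi}\frac{\partial n}{\partial T}
 \Imm D_l\,\Ree\Pi_l .
\label{Sprime}
\end{align}
Here $f$ and $n$ are the Fermi and Bose functions, $l$ runs over the
longitudinal and the two transverse polarizations, and $\Phi$ is
differentiated at fixed spectral functions.

Let $\Phi_n$ be the sum of the skeletons with $n$ photon lines, and let
$\Sigma_n$ and $\Pi_n$ be the self-energies derived from it. The contribution
of $\Phi_1$ to $S'$ vanishes for arbitrary spectral
functions~\cite{VB,BIR}, so we keep only $n\ge2$ in Eq.~(\ref{Sprime}). The
three-loop term $\Phi_2$ is an electron loop with two crossed photons, of
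momenta $\bq_1$ and $\bq_2$. We need two of its properties.

The first is that, at fixed three-momenta, {\it $\Phi_2$ contributes to $S'$
only if energy is conserved at two of its four vertices}, with the lines
meeting there taken on the support of their spectral functions. This is the
form that the criterion of Ref.~\cite{CP} takes here. To derive it, we insert
spectral representations for the six lines, treating the instantaneous
Coulomb term as the limit of a pole at infinite frequency. Gaudin's
formula~\cite{Gaudin} gives the Matsubara sum as
\begin{equation}
\sum_{\cal T}\ \prod_{j\notin{\cal T}}N_j(\omega_j)\
\prod_{c\in{\cal T}}\frac1{d_c}.
\label{trees}
\end{equation}
The sum runs over the spanning trees of the diagram. Up to a sign and an
additive constant, $N_j$ is the occupation factor of line $j$ at its real
energy $\omega_j$. The denominator $d_c$ is the net energy flowing between
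the two sets of vertices obtained by deleting line $c$ from the tree.

The full sum (\ref{trees}) is regular at $d_c=0$. We may therefore give the
energies small generic imaginary parts, which replaces $d_c$ by $d_c\pm i0$,
and average over their overall sign. The temperature enters only through the
$N_j$, and the coefficient of $\partial N_j/\partial T$ is the tree formula
for the self-energy of line $j$ at frequency $\omega_j$. The same expression
is subtracted in $S'_f$ or $S'_b$. The only difference is that there the
denominators containing $\omega_j$ are regulated by averaging over
$\omega_j\pm i0$.

The three $d_c$ of a tree are independent variables, so each factor can be
split into a principal value and a delta function. Terms with an odd number
of delta functions disappear in the averages. The term with none cancels in
the subtraction. Every remaining term thus contains two delta functions.
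Deleting the two corresponding lines from a tree with four vertices isolates
two vertices, and the delta functions impose energy conservation at both, as
claimed.

The second property concerns static magnetic photons, whose lines carry the
factor $g^2TP_{ij}(\bq)/q^2$, with $P_{ij}=\delta_{ij}-\hat q_i\hat q_j$. At
fixed $\omega$, define
\begin{align}
M(X_1,X_2,X_3,X_4)&=(g^2T)^2\int_{p,q_1,q_2}
\frac{P_{ij}(\bq_1)P_{kl}(\bq_2)}{q_1^2q_2^2}\nonumber\\
&\quad\times\tr\left[X_1(\bp)J_iX_2(\bp+\bq_1)J_k
X_3(\bp+\bq_1+\bq_2)J_jX_4(\bp+\bq_2)J_l\right].
\end{align}
This form is cyclically symmetric, and remains so under any symmetric
restriction on $q_1$ and $q_2$. The static part of $T\Phi_2$ is the Matsubara
sum of $Y=\frac14M(G,G,G,G)$. Writing $G=R+iI$ and using cyclicity, we have
\begin{align*}
\Imm Y&=M(I,R,R,R)-M(I,I,R,I),\\
\int_p\tr\left[I\,\Ree\Sigma_2\right]&=M(I,R,R,R)-3M(I,I,R,I).
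\end{align*}
The static photons therefore contribute
\begin{equation}
S'_f=\int\frac{d\omega}{\pi}\frac{\partial f}{\partial T}
\left[2M(I,I,R,I)-\Imm Y\right].
\label{cut}
\end{equation}

\section{WEAK-COUPLING ANALYSIS OF THE RESIDUAL ENTROPY OF A QED PLASMA}

\subsection{The dressed propagators}

For $q\ll T$, the photon propagators have the hard-thermal-loop
form~\cite{BS}
\begin{equation}
D_T^{-1}=(q^0)^2-q^2-m_D^2F_T(z),\qquad D_L^{-1}=q^2+m_D^2F_L(z),
\end{equation}
where $z=q^0/q$, $m_D^2=-4g^2\int_pf'(\ep_p)$, and
\begin{equation}
F_T=\overline{\left(\frac{v^2(1-c^2)}{2}\,\frac{z}{z-vc+i0}\right)},\qquad
F_L=\overline{\left(\frac{-vc}{z-vc+i0}\right)}.
\end{equation}
The bar denotes an average over $\bp$ with weight $-f'(\ep_p)$, and $c$ is the
cosine of the angle between $\bp$ and $\bq$. We write $\rho_l=-2\Imm D_l$. For
$0<z<1$ we define the phases $\varphi_T=-\arg F_T$ and $\varphi_L=\arg F_L$,
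both in $[0,\pi]$.

At small $z$, $F_T\simeq-i\pi\bar vz/4$, and QED has no magnetic mass at any
order~\cite{BIP}. For $q\ll m_D$, the thermal weight $T\rho_T/q^0$ is
therefore concentrated near zero frequency and can be replaced by
$2\pi T\delta(q^0)/q^2$. The remaining weight, electric and magnetic, affects
the electron damping only at relative order $q^2/m_D^2$.

Near the electron mass shell, with $x=\omega-\ep_p$,
\begin{equation}
G\simeq\frac{\Lambda_{\bp}}{x+i\gamma},\qquad
\gamma=\alpha Tv\,\ell\,\left[1+O(1/\ell)\right].
\label{G}
\end{equation}
The small real thermal shift of the energy is absorbed in $\ep_p$. The true
line shape is the Bloch-Nordsieck one~\cite{BI}, whose Fourier transform
decays as $\exp[-\alpha Tv\,t\ln(m_Dt)]$. For $x\sim\gamma$ it differs from
Eq.~(\ref{G}) at relative order $1/\ell$, and this difference will affect only
the $O(1)$ term of Eq.~(\ref{main}). There are thus three scales,
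$\gamma\ll m_D\ll T$. We call the range $\gamma\ll q\ll m_D$ the magnetic
window.

\subsection{Where logarithms can arise}

Our aim is to find all terms larger than $\alpha^2T^3$. The estimates below
are per logarithmic interval of each photon momentum.

{\it The electron term.} When all photon momenta are small compared with $T$,
$\Sigma_n$ is obtained by attaching photons to a chain of retarded electron
propagators. Each photon carries the weight $\rho_l$ times
\begin{equation}
1+n(q^0)-f(\omega-q^0)\simeq\frac{T}{q^0}+\kappa,\qquad
\kappa=\frac12-f(\omega).
\end{equation}
To first order, $\kappa$ occurs on one photon only, and the others act as a
classical background. In each variable $\nu_i=q_i^0-\bv\cdot\bq_i$, all
electron poles lie on the same side of the real axis, while the photon weight
varies on the scale $q_i$. The integrals are not pinched. For $q_i\gg\gamma$
they can thus be expanded independently in $\gamma/q_i$, $x/q_i$ and $q_i/T$.

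The zeroth order in $1/T$ is the eikonal approximation, with vertices
$(1,\bv)$, linearized energies, and photon weights $T\rho_l/q^0$. These
weights are even in the photon four-momentum, so reversing all photon momenta
gives
\begin{equation}
\Sigma_n(-x)=-\Sigma_n(x)^* .
\label{sym}
\end{equation}
Hence $\Imm G$ is even in $x$, $\Ree\Sigma_n$ is odd, and the eikonal term
drops out of $S'_f$. The leading contribution is of first order in $1/T$.

Each photon of momentum $q\gtrsim\gamma$ supplies a factor $\alpha Tq$, and
there are $2n-1$ electron propagators. The eikonal self-energy is therefore of
order $(\alpha T)^n/q^{n-1}$, and its first correction contributes
\begin{equation}
S'_f\sim\alpha^2T^3\,(\alpha T/q)^{n-2}.
\label{count}
\end{equation}
Momenta $q\ll\gamma$ are suppressed by phase space. For $n=2$ the estimate is
scale invariant, so both $q_1$ and $q_2$ can give logarithms.

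{\it Higher skeletons.} For $n\ge3$, Eq.~(\ref{count}) is dominated by
$q\sim\gamma$ and is of order $\alpha^2T^3\ell^{2-n}$. It can be enhanced by a
subdiagram with $j$ photons of larger momentum $Q$ and $r$ softer photon legs.
Such a subdiagram scales as $(\alpha T)^jQ^{1-j-r}$ in the eikonal
approximation, and has an extra factor $Q/T$ at first order. In a skeleton
$r\ge1$. The integral over $Q$ is therefore logarithmic only for $j=r=1$ at
first order, which can happen at most once. The contribution of $\Sigma_n$ is
then at most $\alpha^2T^3\ell^{3-n}$.

Extra electron loops with an odd number of legs vanish by Furry's theorem.
A loop with four soft legs, summed over their orderings, has no hard thermal
loop and is $O(g^4)$, with a further factor $q^0/q$ in the magnetic window. It
enters $S'$ at order $g^6$, up to logarithms. Additional hard photons cost
powers of $\alpha$. Thus only $\Phi_2$ matters for $C_2$ and $C_1$.

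{\it The term $S'_\Phi$.} This is the derivative of a Matsubara sum in which
all electron frequencies are at least $\pi T$ in magnitude. There are no small
electron denominators, and for $q_1,q_2\ll T$ the contribution is of order
$\alpha^2Tq_1q_2$. The same estimate applies to the term $\Imm Y$ in
Eq.~(\ref{cut}) and to the static part $\Pi_2(0,\bq)$ of $S'_b$.

{\it The photon term.} The nonstatic part of $\Pi_2$ need not vanish at
eikonal order. At that order it cancels the self-energy insertions in the
one-loop polarization~\cite{LS}, and is proportional to
\begin{equation}
g^2q^0\int_pf'(\ep_p)\,v^\mu v^\sigma\,\frac{\Sigma_1(x=\nu)}{(\nu+i0)^2},
\qquad \nu=q^0-\bv\cdot\bq .
\label{Pi2}
\end{equation}
Let $q'$ be the photon momentum inside $\Sigma_1$. For $q'\sim q$,
expression (\ref{Pi2}) is of order $m_D^2\alpha T/q$. For $q'\ll q$ it is
smaller by $q'/q$, since then $\Sigma_1\sim\alpha Tq'/\nu$. For $q'\gg q$, the
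real part of $\Sigma_1$ is suppressed by $q/q'$, and its imaginary part by
$m_D^2/q'^2$ once $q'\gg m_D$.

For $q\ll m_D$, the real part of (\ref{Pi2}) is even in $q^0$ and vanishes as
$(q^0/q)^2$. This removes the static magnetic peak from $S'_b$. What remains
is of order $\alpha Tq^2$ from the Landau cut, and at most $\alpha Tm_Dq$ from
the plasmon poles. Both are negligible compared with
$\alpha Tm_D^2\sim\alpha^2T^3$. The same counting shows that $S'_b$ is
suppressed by the ratio of the momenta when one photon is hard and the other
soft. Hence $S'_b$ reaches the order $\alpha^2T^3$ only for
$q\sim q'\gtrsim m_D$.

{\it Momenta above $m_D$.} For $q_1,q_2\gg m_D$, the separate terms in
Eq.~(\ref{Sprime}) can contain logarithms of $T/m_D$. Here, however, all lines
are free up to corrections that fall off as powers of $m_D/q_i$ and
$\gamma/q_i$. For $m>0$,
\[
|\ep_{\bp+\bq}-\ep_{\bp}|<q<\ep_{\bp+\bq}+\ep_{\bp},
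\]
so no vertex can conserve energy. By the first property of Sec.~2, this whole
region, including the hard momenta, contributes nothing to $S'$ at order
$\alpha^2$.

The regions $q_1\sim q_2\sim\gamma$ and $q_1\sim q_2\sim m_D$ each give
$O(\alpha^2T^3)$. We are left with the contribution of $\Sigma_2$ to $S'_f$ in
two regions: one photon much softer than the other, and both photons
comparable and inside the magnetic window. Counting spins and positrons, we
write it as
\begin{equation}
S'_f=4\int_p\frac{\partial f(\ep_p)}{\partial T}\,\delta\ep_p,\qquad
\delta\ep_p=\int\frac{dx}{\pi}\frac{\gamma}{x^2+\gamma^2}
\Ree\langle\Sigma_2\rangle,
\label{shift}
\end{equation}
where $\langle X\rangle=\frac12\tr(\Lambda_{\bp}X)$. First-order corrections to
the weight multiplying $\Sigma_2$ are of relative size $x/T$ or $\gamma/T$.
They matter only for $q_1\sim q_2\sim\gamma$.

\subsection{Photons of very different momenta}

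Let $q\ll q_1$ be the momentum of the softer photon. The harder photon then
forms a vertex correction of order $\alpha T/q_1$. If the first-order term in
$1/T$ is taken from the outer loop, the result is suppressed by
$\max(q,\gamma)/q_1$. We must therefore take it from the vertex, where by the
symmetry (\ref{sym}) it is the absorptive part. This part falls off as
$m_D^2/q_1^2$, so only $q_1\lesssim m_D$ contributes, and the softer photon is
static and magnetic.

Since $\partial G/\partial p_k=GJ_kG$ to the accuracy needed, the vertex is
$\partial\Sigma_1^>/\partial p_k$ at fixed $\omega$. The superscript restricts
the photon momentum in $\Sigma_1$ to $q_1>q$. Either photon can be the softer
one, so
\begin{equation}
\Sigma_2=g^2T\int_q\frac{P_{kl}}{q^2}\left[
\frac{\partial\Sigma_1^>}{\partial p_k}\,G(\bp+\bq)\,J_l
+J_l\,G(\bp+\bq)\,\frac{\partial\Sigma_1^>}{\partial p_k}\right].
\end{equation}
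We use $\Lambda_{\bp}J_l\Lambda_{\bp}=v_l\Lambda_{\bp}$. The average over $x$ in
Eq.~(\ref{shift}) replaces the denominator of $G$ by
$-\bv\cdot\bq+2i\gamma$. After the angular integration,
\begin{equation}
\delta\ep_p=2\alpha T\int\frac{dq}{q}\,w(q)\,W(q),\qquad
W(q)=\Imm\left\langle\frac{\partial\Sigma_1^>}{\partial p}\right\rangle,
\label{ordered}
\end{equation}
where
\begin{equation}
w(q)=\frac q\pi\int_{-1}^1dc\,\frac{(1-c^2)\,\eta}{q^2c^2+\eta^2},\qquad
\eta=\frac{2\gamma}{v}.
\end{equation}
The function $w$ tends to $1$ for $q\gg\eta$. For $K\gg\eta$,
\[
\int_0^K\frac{dq}{q}\,w(q)=\frac2\pi\int_0^1\frac{dc}{c}(1-c^2)
\arctan\frac{Kc}{\eta}\simeq\ln\frac K\eta-\frac12 .
\]
The electron width therefore acts as a lower cutoff at
\begin{equation}
q_*=e^{1/2}\eta=2e^{1/2}\alpha T\ell .
\label{qstar}
\end{equation}

To find $W$ we need $\Imm\Sigma_1$ slightly off shell. We fix $\omega=\ep_k$
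and $v=k/\omega$, project with $\Lambda_{\bk}$, where $\bk$ is parallel to
$\bp$, and differentiate at $p=k$. The intermediate electron has momentum
$\bp'=\bp-\bq_1$, energy $\ep'=\omega-q^0$, and
$|\bp'|=k'=(\ep'^2-m^2)^{1/2}$. With $y=p-k'$, the energy delta function
fixes the polar angle and gives
\begin{equation}
\Imm\langle\Sigma_1^>\rangle=-\alpha\int_q^\infty q_1dq_1
\int\frac{dq^0}{2\pi}\left(\frac{T}{q^0}+\kappa\right)\Theta(q_1-|y|)
\left(\rho_TN_T+\rho_LN_L\right).
\label{ImS}
\end{equation}
The Dirac traces are
\begin{equation}
N_T=\frac{\omega\ep'-m^2-\bk\cdot\bp'+k_iP_{ij}p'_j}{\omega p},\qquad
N_L=\frac{\omega\ep'+m^2+\bk\cdot\bp'}{2\omega p}.
\end{equation}
The triangle with sides $p$, $k'$ and $q_1$ gives
\[
\bk\cdot\bp'=kk'-\frac{k}{2p}(q_1^2-y^2),\qquad
k_iP_{ij}p'_j=\frac kp\,\frac{[(p+k')^2-q_1^2](q_1^2-y^2)}{4q_1^2}.
\]
To first order in $1/T$, with $y_0=q^0/v$, we thus have
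\begin{align}
N_T&=v\left(1-\frac yp\right)\left(1-\frac{y^2}{q_1^2}\right),\qquad
N_L=\frac{\omega-q^0}{p},\nonumber\\
y&=p-k+y_0+\frac{1-v^2}{2k}\,y_0^2 .
\end{align}

Define $\chi_L(y)=\Theta(q_1-|y|)$ and $\chi_T(y)=(1-y^2/q_1^2)\chi_L(y)$. We
differentiate Eq.~(\ref{ImS}) with respect to $p$ and keep the terms that
survive the integration over $q^0$. The factors multiplying
$-\alpha T\rho_T/q^0$ and $-\alpha T\rho_L/q^0$ are, respectively,
\begin{align}
&\frac vk\left[-\chi_T-y_0\chi_T'+\frac{\kappa vk}{T}\,y_0\chi_T'
+\frac{1-v^2}{2}\,y_0^2\chi_T''\right],\nonumber\\
&\frac1{vk}\left[-\chi_L-v^2y_0\chi_L'+\frac{\kappa vk}{T}\,y_0\chi_L'
+\frac{1-v^2}{2}\,y_0^2\chi_L''\right],
\label{brackets}
\end{align}
all evaluated at $y_0$. In terms of $\cD=v\,\partial/\partial v$, we have
$y_0\chi'=-\cD\chi$ and $y_0^2\chi''=(\cD^2+\cD)\chi$. Everything is therefore
determined by the two functions
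\begin{equation}
\{a,b\}=\int_q^\infty q_1dq_1\int\frac{dq^0}{2\pi q^0}
\left\{\rho_T\,\chi_T(q^0/v),\ \rho_L\,\chi_L(q^0/v)\right\}.
\end{equation}

At fixed $z$ the integrals over $q_1$ are elementary. For $\rho_T$ the result
is $-\arg[q^2(1-z^2)+m_D^2F_T]/(1-z^2)$, and for $\rho_L$ it is
$\arg(q^2+m_D^2F_L)$. For $q\ll m_D$, the cutoff matters only in the
transverse term at small $z$, and we find
\begin{align}
a&=\frac12\ln\frac{\pi\bar v\,v\,m_D^2}{4q^2}
+\frac1\pi\int_0^v\frac{dz}{z}
\left[\frac{1-z^2/v^2}{1-z^2}\,\varphi_T(z)-\frac\pi2\right],\nonumber\\
b&=\frac1\pi\int_0^v\frac{dz}{z}\,\varphi_L(z).
\label{ab}
\end{align}
As a check, the zeroth order of Eq.~(\ref{ImS}) gives the damping rate
$\alpha T(va+b/v)$, which at $q=q_*$ agrees with Eq.~(\ref{G}). Inserting
Eq.~(\ref{brackets}) and setting $k=p$, we obtain
\begin{equation}
W(q)=\frac{\alpha T}{\ep_p}\,\cA_p(q),\qquad
\cA_p(q)=\cL a+\frac{\cL b}{v^2}-\cD(a+b),
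\label{A}
\end{equation}
where
\begin{equation}
\cL=1+\frac{vp}{2T}\tanh\left(\frac{\ep_p}{2T}\right)\cD
-\frac{1-v^2}{2}\left(\cD^2+\cD\right).
\label{L}
\end{equation}
The operator $\cD$ acts on the explicit $v$ in Eq.~(\ref{ab}), and not on
$\bar v$ or the phases. For $q\ll m_D$,
\begin{equation}
\cA_p(q)=\ln(m_D/q)+\text{a function of $p$ alone}.
\label{Alog}
\end{equation}

\subsection{Photons of comparable momenta}

Equations (\ref{ordered}), (\ref{A}) and (\ref{Alog}) state that, inside the
magnetic window and for widely separated momenta,
\begin{equation}
d(\delta\ep_p)=\frac{\alpha^2T^2}{\ep_p}\,\frac{dq_1}{q_1}\frac{dq_2}{q_2}.
\label{uniform}
\end{equation}
A different density at $q_1\sim q_2$ would change the single logarithm. We now
show that Eq.~(\ref{uniform}) holds for every ratio $q_1/q_2$. The calculation
does not use the vertex identity above, and so it also checks $C_2$.

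In the window the photons are static, and we may use free electron lines in
Eq.~(\ref{cut}) and drop $\Imm Y$. For $\omega=\ep_k>0$,
\[
I=-\pi(\omega+h_{\bp})\,\delta(k^2-p^2),\qquad
R=(\omega+h_{\bp})\,{\rm P}\frac{1}{k^2-p^2}.
\]
The momenta $\bp$, $\bp+\bq_1$ and $\bp+\bq_2$ all have length $k$. The
denominator of the fourth line is then $-2u$, where $u=\bq_1\cdot\bq_2$. Each
photon has one end between two on-shell lines of equal energy. The current is
conserved there, so $P_{ij}$ can be replaced by $\delta_{ij}$. With
$B=\omega+h_{\bp}$ and $Q_a=\bJ\cdot\bq_a$, the numerator is
\begin{equation}
{\cal N}=\tr\left[B\,J_i\,(B+Q_1)\,J_j\,(B+Q_1+Q_2)\,J_i\,(B+Q_2)\,J_j\right].
\end{equation}
Since $\bp\cdot\bq_a=-q_a^2/2$, this is a polynomial in $u$, $q_1^2$ and
$q_2^2$.

There are three ways to select one $Q_1$ and one $Q_2$ in ${\cal N}$. In two
of them the remaining factors $B$ are adjacent; using $BJ_iB=2p_iB$, each gives
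$8k^2u$. The third gives $20u(\omega^2-m^2-k^2)=0$. Thus
\begin{equation}
{\cal N}=32k^4+16k^2u+\cdots,
\end{equation}
where the omitted terms contain $q_1^2$, $q_2^2$ or $u^2$.

In terms of the relative azimuth $\psi$ of the two photons about $\bp$,
\[
u=q_1q_2\left[\left(1-\frac{q_1^2}{4k^2}\right)^{1/2}
\left(1-\frac{q_2^2}{4k^2}\right)^{1/2}\cos\psi+\frac{q_1q_2}{4k^2}\right].
\]
For $q_1,q_2\ll k$ this expression changes sign, so the principal value
${\rm P}\!\int_0^{2\pi}d\psi/u$ vanishes exactly. All terms of ${\cal N}$ that
are independent of $u$ drop out. The azimuthal average of ${\cal N}/(-2u)$ is
therefore $-8k^2$, up to relative corrections $q_a^2/k^2$, whatever the ratio
$q_1/q_2$.

The remaining integrals are
\[
\int_p\delta(k^2-p^2)=\frac{k}{4\pi^2},\qquad
\int_q\frac{\delta\big(k^2-(\bp+\bq)^2\big)}{q^2}
=\frac{1}{8\pi^2k}\int\frac{dq}{q}.
\]
Including a factor $2$ for negative $\omega$, Eq.~(\ref{cut}) gives
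\begin{align}
S'_f&=\frac4\pi\int_m^\infty d\omega\,\frac{\partial f}{\partial T}\,
(4\pi\alpha T)^2(-\pi)^3\,\frac{k}{4\pi^2}\,\frac{-8k^2}{(8\pi^2k)^2}
\int\frac{dq_1}{q_1}\frac{dq_2}{q_2}\nonumber\\
&=4\int_k\frac{\partial f(\ep_k)}{\partial T}\,\frac{\alpha^2T^2}{\ep_k}
\int\frac{dq_1}{q_1}\frac{dq_2}{q_2}.
\end{align}
This is Eq.~(\ref{uniform}), with the same sign and coefficient. Equation
(\ref{ordered}) therefore needs no correction from comparable momenta in the
window.

\subsection{The result and its relation to perturbation theory}

The function $\cA_p(q)$ equals $\cA_p(q_*)-\ln(q/q_*)$ for $q\ll m_D$. It is
$O(1)$ for $q\sim m_D$ and decays beyond. The integral in Eq.~(\ref{ordered})
is thus $(\alpha T/2\ep_p)[\cA_p(q_*)^2+O(1)]$, and
\begin{equation}
\boxed{\ S'=4\alpha^2T^2\int_p\frac{\partial f(\ep_p)}{\partial T}\,
\frac{\cA_p(q_*)^2}{\ep_p}+O(\alpha^2T^3).\ }
\label{result}
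\end{equation}
Here $\cA_p$ is given by Eqs.~(\ref{ab})--(\ref{L}) and $q_*$ by
Eq.~(\ref{qstar}). A relative change of order $1/\ell$ in the width or line
shape shifts $\cA_p(q_*)$ by $O(1/\ell)$, and so affects only the remainder.
By the definition of $\ell$, the difference $\cA_p(q_*)-\ell$ is independent of
$g$. This gives Eq.~(\ref{main}), with
\begin{equation}
C_2=\frac4T\int_p\frac{1}{\ep_p}\frac{\partial f}{\partial T}>0,\qquad
C_1=\frac8T\int_p\frac{1}{\ep_p}\frac{\partial f}{\partial T}
\left[\cA_p(q_*)-\ell\right].
\end{equation}

For $T\gg m$ the integrals can be done in closed form. In this limit $v\to1$,
$m_D^2\to g^2T^2/3$, and
\[
F_L=1-\frac z2\ln\frac{z+1}{z-1},\qquad
F_T=\frac12\left[1-(1-z^2)F_L\right].
\]
We use the dispersion relation
\[
H(z_0)-H(\infty)=\frac2\pi\int_0^\infty dz\,\frac{z\,\Imm H(z)}{z^2-z_0^2}
\]
for $H=\ln[(1-z^2)F_L]$ and $H=\ln(q^2/m_D^2+F_T)$ at $z_0=0$, and for
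$H=\ln F_T$ at $z_0=1$. Each of these is analytic in the upper half plane and
real for $z>1$. Since $F_T(1)=1/2$ and $F_T(\infty)=1/3$, we obtain
\begin{equation}
b=\frac12\ln3,\qquad a=\ln\frac{m_D}{q}-\frac12\ln3,\qquad
\cD a=\frac2\pi\int_0^1\frac{z\,\varphi_T\,dz}{1-z^2}=\ln\frac32 .
\end{equation}
The sum $a+b=\ln(m_D/q)$ agrees with the sum rule of Aurenche, Gelis and
Zaraket~\cite{AGZ}.

For $p\sim T$, $\Ree F_L(v)\simeq-\ln(T/m)$, while $\Imm F_L(v)$ remains of
order one. Hence $\cD b=\varphi_L(v)/\pi\to1$, and the terms proportional to
$1-v^2$ in Eq.~(\ref{L}) vanish, in both cases up to $O(1/\ln(T/m))$. Using
$\ln(m_D/q_*)=\ell-\frac12(1+\ln\frac32)$, we find
\begin{equation}
\cA_p(q_*)\to\ell+\left(1+\ln\frac32\right)
\left(\frac{p}{2T}\tanh\frac{p}{2T}-\frac32\right).
\end{equation}
With $s=p/T$, the weight in $C_1$ is proportional to $s^2f(1-f)\,ds$. Because
$d[f(1-f)]/ds=-f(1-f)\tanh(s/2)$, an integration by parts shows that the last
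bracket averages to zero. Finally, $\int_pf/p=T^2/24$. Thus $C_1\to0$ and
$C_2\to1/3$, and the logarithmic part of the residual entropy becomes
\begin{equation}
S'\simeq\frac13\,\alpha^2T^3\,\ell^2 .
\label{UR}
\end{equation}

The total entropy of QED has no logarithm of the coupling at order $g^4$. For
$m=0$ this is known from the three-loop free energy~\cite{three}. For $m>0$
it follows from the imaginary-time counting used above for $S'_\Phi$, since
the only infrared-sensitive term of the potential through that order is the
ring term $-Tm_D^3/12\pi$. Consequently $S_f+S_b$, evaluated with exact
propagators, contains the logarithms of Eq.~(\ref{result}) with the opposite
sign. At leading order, the quasiparticle formula behaves as though the
electron energy were raised by $\delta\ep_p=\gamma^2/(v^2\ep_p)$, and $S'$
removes the effect of this shift.

\section{CONCLUSIONS}

We have determined the leading part of the entropy of a QED plasma that is
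not carried by its dressed electrons and photons. It is positive and of order
$\alpha^2T^3\ln^2(1/g)$. It comes from the crossed three-loop skeleton, with
magnetic photons whose momenta lie between the electron width and the Debye
mass. Equation~(\ref{result}) gives both logarithmic terms for any nonzero
$m/T$, and hard momenta contribute nothing at order $\alpha^2$. In the
two-loop self-consistent approximation $S'$ is zero by construction. Once the
crossed self-energy is included in the propagators, Eq.~(\ref{result}) must be
added to $S_f+S_b$ to avoid a spurious double logarithm.

We have not computed the term of order $\alpha^2T^3$ without logarithms, which
receives contributions from the scales $m_D$ and $\gamma$. The division of the
entropy depends on the gauge, and our coefficients refer to Coulomb gauge. The
limit $T\gg m$ in Eq.~(\ref{UR}) is taken after $g\to0$, so that $m\gg gT$.
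Smaller masses open collinear regions that we have not analyzed, and QCD
requires, in addition, the self-interactions of magnetic gluons.

\end{document}
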